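# All nonlinear maximal monotone extensions of a semibounded symmetric operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a symmetric operator $S\ge-\omega$, Posilicano constructed nonlinear maximal monotone operators $A\subset S^*$ of any type $\lambda>\omega$ from maximal monotone boundary relations. We parametrize all maximal monotone operators with $S\subset A\subset S^*$, bijectively and with a Kreĭn resolvent formula, for every $\lambda\ge\omega$. In general the boundary relation depends on the interior state, and Posilicano's extensions form a nowhere dense subfamily. We then solve the same problem for arbitrary linear constraints $S\subset A\subset T$, without symmetry. This gives all nonlinear maximal monotone extensions of any linear monotone operator, and all contraction semigroups solving $u'+S^*u=0$.

## 1. Introduction

Hilbert spaces are real; complex ones are covered by taking the real part of the inner product. Operators are identified with their graphs, and *nonexpansive* means 1-Lipschitz. A relation $A$ is maximal monotone *of type $\lambda$* if $A+\lambda$ is maximal monotone.

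### Previous results

Let $S\ge-\omega$ be densely defined and symmetric, and fix $\lambda_\circ>\omega$. Posilicano [P, Theorem 3.4] associates with each maximal monotone relation $\Theta$ in a boundary space a maximal monotone operator $A^\Theta\subset S^*$ of type $\lambda_\circ$, and gives a Kreĭn formula for its resolvent. It extends $S$ exactly when $(0,0)\in\Theta$. If $\Theta$ is a subdifferential, so is $A^\Theta+\lambda_\circ$ [P, Theorem 4.2]. These results are constructions, and they do not determine which other extensions exist.

For *skew-symmetric* $S$, Picard and Trostorff [PT] parametrized all nonlinear maximal monotone restrictions of $S^*$ by nonexpansive maps between the deficiency spaces; see also [T1, T2].

The *linear* problem is well understood. Contractive extensions and completions, which correspond to it under the Cayley transform, are described in [C, AG, DKW]. Arlinskiĭ and Popov [AP] describe all linear maximal accretive extensions of a sectorial operator by boundary conditions; see also [Ar, F]. To my knowledge, no classification of the nonlinear extensions of a semibounded symmetric operator was known.

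### What is new

1. **Theorem 1** parametrizes all maximal monotone $A$ of type $\lambda$ with $S\subset A\subset S^*$, for every $\lambda\ge\omega$. This range is optimal when $-\omega$ is the exact lower bound of $S$. For $\lambda>\omega$ it also parametrizes all maximal monotone $A\subset S^*$ of type $\lambda$.
2. **Theorem 2** characterizes the operators $A^\Theta$. It shows that in the setting of [P] they are always nowhere dense among the extensions, even for deficiency index one. It also proves the converse of [P, Theorem 4.2].
3. **Theorem 4** treats arbitrary linear constraints $S\subset A\subset T$. Its corollaries give all maximal monotone extensions of a linear monotone operator, whether or not they lie in $S^*$. They also extend the classification of [PT] from skew-symmetric operators to all closed densely defined monotone ones.

Replacing $S$ by the closure of $S+\lambda$, we consider only closed $S\ge0$ and type $0$. The setting of [P] becomes $S\ge\varepsilon>0$, with $S$ not self-adjoint.

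Several ideas are borrowed. The boundary maps of Section 2 come from the linear theory [AN, Ar]. Nonexpansive maps serve as boundary conditions in [PT]. The completion of the square in Section 5 appears in linear form in [AP, F]. Equation (5) is a nonlinear version of the feedback connection of linear systems theory.

### Standard facts

We use the following results in Hilbert spaces; see [B, BC, BW].

* **Minty.** A monotone $A\subset H\times H$ is maximal iff $\operatorname{ran}(A+1)=H$. The maximal monotone relations are exactly the sets $\{(p+k(p),p-k(p)):p\in H\}$ with $k:H\to H$ nonexpansive. Thus $R:H\to H$ equals $(A+1)^{-1}$ for a maximal monotone $A$ iff $2R-1$ is nonexpansive.
* **Kirszbraun–Valentine.** A nonexpansive map from a subset of one Hilbert space into another has a nonexpansive extension to the whole space.
* **Browder.** A nonexpansive self-map of a closed ball has a fixed point.
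* **Moreau, Rockafellar.** A maximal monotone $A$ is the subdifferential of a proper convex lower semicontinuous function iff it is cyclically monotone. In that case $(A+1)^{-1}$ is the gradient of a $C^1$ function.
* If $\Theta$ is maximal monotone and $M\ge m>0$ is bounded and linear, then $(\Theta+M)^{-1}$ is everywhere defined and Lipschitz.

## 2. Results for symmetric operators

Let $S\ge0$ be closed, densely defined and symmetric in $H$. Let $S_F$ and $S_K$ be its Friedrichs and Kreĭn–von Neumann extensions, and put $R_\lambda=(S_F+\lambda)^{-1}$ for $\lambda>0$.

### Boundary maps

Let $E$ be the Hausdorff completion of $\operatorname{dom}S$ for the seminorm $\langle Sw,w\rangle^{1/2}$, with canonical map $j:\operatorname{dom}S\to E$. Let $W$ be the space of $u\in H$ for which there is $Ju\in E$ such that
$$\langle Ju,jw\rangle=\langle u,Sw\rangle\qquad(w\in\operatorname{dom}S).$$
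The operator $J$ is closed and extends $j$. Hence $W$ is a Hilbert space for each of the equivalent inner products
$$\langle u,v\rangle_\lambda=\langle Ju,Jv\rangle+\lambda\langle u,v\rangle,\qquad\lambda>0.$$
The closure $V$ of $\operatorname{dom}S$ in $W$ is the form domain of $S_F$. By [AN], $\|Ju\|^2$ on $W$ is the closed form of $S_K$. So $W=V$ iff $S_F=S_K$.

Fix a Hilbert space $\mathfrak h$, with inner product $[\cdot,\cdot]$, and a bounded linear surjection $\Gamma_0:W\to\mathfrak h$ with kernel $V$. The quotient map onto $W/V$ is one choice. Put $\mathcal D=\operatorname{dom}S^*\cap W$.

For $u\in\mathcal D$, the functional $v\mapsto\langle S^*u,v\rangle-\langle Ju,Jv\rangle$ is bounded on $W$. It vanishes on $\operatorname{dom}S$, hence on $V$. So there is a unique $\Gamma_1u\in\mathfrak h$ with
$$\langle S^*u,v\rangle=\langle Ju,Jv\rangle+[\Gamma_1u,\Gamma_0v]\qquad(v\in W).\tag{1}$$
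Both $\Gamma_0$ and $\Gamma_1$ vanish on $\operatorname{dom}S$. Put $\Gamma_\pm=\frac12(\Gamma_0\pm\Gamma_1)$.

Since $\langle u,w\rangle_\lambda=\langle u,(S+\lambda)w\rangle$ for $w\in\operatorname{dom}S$, the $\langle\cdot,\cdot\rangle_\lambda$-orthogonal complement of $V$ is $W\cap\ker(S^*+\lambda)$. The map $\Gamma_0$ is an isomorphism of this space onto $\mathfrak h$. Let $G_\lambda$ be its inverse, and let $G_\lambda^*$ be the adjoint of $G_\lambda:\mathfrak h\to H$. The formula
$$[M_\lambda\xi,\zeta]=\langle G_\lambda\xi,G_\lambda\zeta\rangle_\lambda$$
defines a bounded self-adjoint operator $M_\lambda$ with positive lower bound.

The solutions $u\in\mathcal D$ of $(S^*+\lambda)u=g$, and their boundary values, are exactly
$$u=R_\lambda g+G_\lambda\xi,\qquad \Gamma_0u=\xi,\qquad\Gamma_1u=G_\lambda^*g-M_\lambda\xi\qquad(\xi\in\mathfrak h).\tag{2}$$
Indeed, $R_\lambda g\in V$ is one solution, and (1) gives $[\Gamma_1u,\zeta]=\langle g,G_\lambda\zeta\rangle-\langle u,G_\lambda\zeta\rangle_\lambda$.

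### The classification

For a nonexpansive map $K:E\oplus\mathfrak h\to\mathfrak h$, let $A_K$ be the restriction of $S^*$ to
$$\operatorname{dom}A_K=\{u\in\mathcal D:\ \Gamma_-u=K(Ju,\Gamma_+u)\}.$$
The condition is equivalent to $(\Gamma_0u,\Gamma_1u)\in\Theta_{Ju}$, where for $e\in E$
$$\Theta_e=\{(p+K(e,p),\,p-K(e,p)):p\in\mathfrak h\}.$$
Each $\Theta_e$ is maximal monotone.

**Theorem 1.**

(a) The map $K\mapsto A_K$ is a bijection from the nonexpansive maps with $K(\cdot,0)=0$ onto the maximal monotone operators $A$ with $S\subset A\subset S^*$.

(b) Suppose $\operatorname{dom}S^*\subset W$, which holds if $S\ge\varepsilon>0$. Then $K\mapsto A_K$ is a bijection from all nonexpansive maps onto all maximal monotone operators $A\subset S^*$.

(c) If $K(\cdot,0)$ is bounded, or if $\operatorname{dom}S^*\subset W$, then $A_K$ is maximal monotone. For $\lambda>0$ and $g\in H$, the vector $(A_K+\lambda)^{-1}g$ is then the unique solution $u\in W$ of
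$$u=R_\lambda g+G_\lambda(\Theta_{Ju}+M_\lambda)^{-1}G_\lambda^*g.\tag{3}$$

The hypothesis in (b) is necessary. If $u_0\in\operatorname{dom}S^*\setminus W$, the translate of $S_F$ by $(u_0,S^*u_0)$ is a maximal monotone restriction of $S^*$ that is not an $A_K$. Corollary 5(b) classifies the restrictions in that case too.

For a maximal monotone relation $\Theta$ in $\mathfrak h$, let $A^\Theta$ be the restriction of $S^*$ to $\{u\in\mathcal D:(\Gamma_0u,\Gamma_1u)\in\Theta\}$. By Minty's theorem these are the operators $A_K$ with $K(e,p)$ independent of $e$. By (c) they are maximal monotone for every $S\ge0$.

**Comparison with [P].** Let $S\ge\varepsilon>0$. Let $\tau:\operatorname{dom}S_F\to\mathfrak h$ be a graph-norm bounded linear surjection with kernel $\operatorname{dom}S$. Then $G_\circ=(\tau S_F^{-1})^*$ is an isomorphism of $\mathfrak h$ onto $\ker S^*$.

Here $E$ is $V$ with the norm $\|S_F^{1/2}v\|$. The map $J$ is the identity on $V$, and $\ker J=\ker S^*$. Thus
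$$W=V\dotplus G_\circ\mathfrak h\ \supset\ \operatorname{dom}S_F\dotplus G_\circ\mathfrak h=\operatorname{dom}S^*.$$
Choose $\Gamma_0(v+G_\circ\xi)=\xi$. For $u=u_\circ+G_\circ\xi\in\operatorname{dom}S^*$ we have $Ju=u_\circ$, and (1) gives $\Gamma_1u=\tau u_\circ$. By (2), $G_\lambda=(\tau R_\lambda)^*$ and $M_\lambda=\tau(G_\circ-G_\lambda)$.

So $A^\Theta$ is Posilicano's operator, and (3) with constant $\Theta$ is his formula. Theorem 1 says that his boundary condition $(\xi,\tau u_\circ)\in\Theta$ becomes exhaustive when it is replaced by $(\xi,\tau u_\circ)\in\Theta_{u_\circ}$.

**Theorem 2.** In (a) and (b), let $A=A_K$ be as in Theorem 1(c).

(a) The following are equivalent:

* $A=A^\Theta$ for some maximal monotone $\Theta$;
* $K(e,p)$ is independent of $e$;
* $\operatorname{dom}A+\operatorname{dom}S=\operatorname{dom}A$.

(b) $A$ is a subdifferential iff $A=A^{\partial\varphi}$ for a proper convex lower semicontinuous $\varphi$ on $\mathfrak h$. In that case $A=\partial\Phi$, where $\Phi$ is the lower semicontinuous function equal to $\frac12\|Ju\|^2+\varphi(\Gamma_0u)$ on $W$ and to $+\infty$ elsewhere.

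(c) Let $\mathcal M$ be the set of maximal monotone $A$ with $S\subset A\subset S^*$, with the topology of pointwise convergence of $(A+1)^{-1}$. If $S_F=S_K$, then $\mathcal M=\{S_F\}$. Otherwise the operators $A^\Theta$ in $\mathcal M$ form a closed nowhere dense subset.

In the setting of [P] we have $\mathfrak h\cong\ker S^*\ne0$, so the second alternative in (c) always holds. By (a), every linear member of $\mathcal M$ is an $A^\Theta$. This is why the variable $e$ does not occur in the linear theory.

## 3. The main lemma

For $z=(u,f)$ and $z'=(u',f')$ in $H\times H$, put
$$Q(z,z')=\tfrac12\big(\langle u,f'\rangle+\langle u',f\rangle\big),\qquad Q(z)=Q(z,z),\qquad\sigma z=u+f.$$
Let $\mathcal L\subset H\times H$ be a linear subspace and let $X,Y$ be Hilbert spaces. Let $\alpha:\mathcal L\to X$ and $\beta:\mathcal L\to Y$ be linear maps. No closedness or continuity is assumed. Suppose that:

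* **(H1)** $Q(z)=\|\alpha z\|^2-\|\beta z\|^2$ on $\mathcal L$;
* **(H2)** $(\sigma,\beta):\mathcal L\to H\times Y$ is surjective;
* **(H3)** $\alpha(\ker\beta)$ is dense in $X$.

The map $(\sigma,\beta)$ is also injective: if $z=(u,-u)$ and $\beta z=0$, then $-\|u\|^2=\|\alpha z\|^2$, so $z=0$. Denote its inverse by $z(g,y)$, and define linear maps $L,D,C$ by
$$\alpha z(g,y)=Lg+Dy,\qquad z(0,y)=(Cy,-Cy).$$
Then $C$ is injective, $L$ has dense range by (H3), and (H1) gives
$$\|Cy\|^2+\|Dy\|^2=\|y\|^2.\tag{4}$$

For nonexpansive $K:X\to Y$, put $A_K=\{z\in\mathcal L:\beta z=K(\alpha z)\}$. Call $K$ *admissible* if there are $c\ge0$ and $0\le\theta<1$ with
$$\|K(Dy)\|\le c+\theta\|y\|\qquad(y\in Y).$$

**Lemma 3.**

(i) Each $A_K$ is monotone, and each monotone subset of $\mathcal L$ is contained in some $A_K$.

(ii) If $K$ is admissible, then $A_K$ is maximal monotone in $H\times H$.

(iii) If $K$ is admissible, $K'$ is nonexpansive and $A_K\subset A_{K'}$, then $K=K'$.

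(iv) Suppose that $X=E\oplus Z$ and that $S\subset\ker\beta$ is a subspace for which $\alpha S$ is a dense subspace of $E\oplus0$. Then $S\subset A_K$ iff $K(\cdot,0)=0$. If $K$ is admissible, then $A_K$ is invariant under translation by $S$ iff $K$ is independent of its first variable.

*Proof.* (i) By (H1), a set $A\subset\mathcal L$ is monotone iff $\|\beta z-\beta z'\|\le\|\alpha z-\alpha z'\|$ for all $z,z'\in A$. This holds for $A_K$. Conversely, it makes $\alpha z\mapsto\beta z$ a well-defined nonexpansive map on $\alpha A$. Extend this map to $X$ by the Kirszbraun–Valentine theorem.

(ii) We have $z(g,y)\in A_K$ iff
$$y=K(Lg+Dy).\tag{5}$$
By (4), the right side is nonexpansive in $y$. Its norm is at most $\|Lg\|+c+\theta\|y\|$. It therefore maps the ball
$$\|y\|\le\frac{\|Lg\|+c}{1-\theta}\tag{6}$$
into itself, and Browder's theorem gives a solution of (5) in this ball. Hence $\sigma(A_K)=H$, and $A_K$ is maximal by Minty's theorem.

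(iii) The hypothesis gives $K=K'$ only on $\alpha(A_K)$. We reach the other points by a weak limit.

Fix $x\in X$ and put $y=K(x)$. Choose $g_n$ with $Lg_n\to x-Dy$. Let $y_n$ satisfy (5) and (6) for $g=g_n$, and put
$$x_n=Lg_n+Dy_n,\qquad d_n=y_n-y.$$
The sequence $(d_n)$ is bounded by (6), and $x_n-x-Dd_n\to0$. So (4) gives
$$\|x_n-x\|^2=\|d_n\|^2-\|Cd_n\|^2+o(1).\tag{7}$$
Since $\|d_n\|=\|K(x_n)-K(x)\|\le\|x_n-x\|$, it follows that $Cd_n\to0$. The operator $C$ is bounded and injective, so $C^*$ has dense range. Therefore the bounded sequence $(d_n)$ tends weakly to $0$.

Since $z(g_n,y_n)\in A_K\subset A_{K'}$, we have $K'(x_n)=y_n$. Put $b=y-K'(x)$. By (7),
$$\|d_n+b\|^2=\|K'(x_n)-K'(x)\|^2\le\|d_n\|^2+o(1).$$
Thus $\|b\|^2\le-2\langle d_n,b\rangle+o(1)\to0$, and $K'(x)=K(x)$.

(iv) The inclusion $S\subset A_K$ means that $K$ vanishes on $\alpha S$, or equivalently on its closure $E\oplus0$. The translate of $A_K$ by $s\in S$ is $A_{K(\cdot-\alpha s)}$. By (iii), it equals $A_K$ iff $K(\cdot-\alpha s)=K$. Density of $\alpha S$ finishes the proof. ∎

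## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $\mathcal L$ be the graph of $S^*|_{\mathcal D}$, and take
$$X=E\oplus\mathfrak h,\qquad Y=\mathfrak h,\qquad\alpha(u,S^*u)=(Ju,\Gamma_+u),\qquad\beta(u,S^*u)=\Gamma_-u.$$
Write $G=G_1$ and $M=M_1$.

*The hypotheses of Lemma 3.* Formula (1) with $v=u$ gives (H1). For $u$ as in (2) with $\lambda=1$,
$$2\Gamma_-u=(1+M)\xi-G^*g,\qquad2\Gamma_+u=(1-M)\xi+G^*g.\tag{8}$$
Since $1+M$ is invertible, (H2) holds.

We have $S\subset\ker\beta$, and $\alpha S=j(\operatorname{dom}S)\oplus0$ is dense in $E\oplus0$. On $\ker\beta$, formula (8) gives $\Gamma_+u=(1+M)^{-1}G^*g$, with $g\in H$ arbitrary. These vectors are dense in $\mathfrak h$ because $G$ is injective. Together these facts give (H3) and the hypothesis of Lemma 3(iv).

*Admissibility.* Taking $g=0$ in (8), we find
$$Cy=2G(1+M)^{-1}y,\qquad Dy=\big(JCy,\ (1-M)(1+M)^{-1}y\big).$$
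The spectrum of $M$ is a compact subset of $(0,\infty)$, so $\theta=\|(1-M)(1+M)^{-1}\|<1$. If $\|K(\cdot,0)\|\le c$, then $\|K(Dy)\|\le c+\theta\|y\|$, and $K$ is admissible.

If $\operatorname{dom}S^*\subset W$, then $\operatorname{ran}C=\ker(S^*+1)$ is closed in $H$. Hence $C$ is bounded below, and $\|D\|<1$ by (4). In this case every nonexpansive $K$ is admissible.

*Part (c).* Maximality follows from Lemma 3(ii). By (2), the equation $(A_K+\lambda)u=g$ holds iff $u=R_\lambda g+G_\lambda\xi$ for some $\xi$ with $(\xi,G_\lambda^*g-M_\lambda\xi)\in\Theta_{Ju}$. This is (3).

*Part (b).* Here $\mathcal L=S^*$ and every $K$ is admissible, so Lemma 3(i)–(iii) give the bijection. The inclusion $\operatorname{dom}S^*\subset W$ for $S\ge\varepsilon$ was shown in Section 2.

*Part (a).* If $K(\cdot,0)=0$, then by Lemma 3(ii)–(iv), $A_K$ is maximal monotone, contains $S$, and determines $K$.

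Conversely, let $A$ be maximal monotone with $S\subset A\subset S^*$. For $u\in\operatorname{dom}A$, $w\in\operatorname{dom}S$ and $t\in\mathbb R$,
$$0\le\langle S^*u-tSw,u-tw\rangle=\langle S^*u,u\rangle-2t\langle u,Sw\rangle+t^2\|jw\|^2.$$
Hence $\langle u,Sw\rangle^2\le\langle S^*u,u\rangle\|jw\|^2$, and $u\in W$ by the Riesz theorem. So $A\subset\mathcal L$. Lemma 3(i) and maximality give $A=A_K$ for some $K$, and Lemma 3(iv) gives $K(\cdot,0)=0$. ∎

### Proof of Theorem 2

(a) Each $\operatorname{dom}A^\Theta$ is invariant under translation by $\operatorname{dom}S$, because $\Gamma_0$ and $\Gamma_1$ vanish there. As $A\subset S^*$, this invariance of $\operatorname{dom}A$ is equivalent to invariance of the graph under translation by $S$. By Lemma 3(iv), it implies that $K$ is independent of $e$. That in turn gives $A=A^\Theta$.

In terms of $R_A=(A+1)^{-1}$, the invariance reads
$$R_A\big(g+(S+1)w\big)=R_A(g)+w\qquad(g\in H,\ w\in\operatorname{dom}S).\tag{9}$$

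(b) Let $A$ be a subdifferential. Since $R_1$ is bounded and self-adjoint, $R_A-R_1=\nabla F$ for some $F\in C^1(H)$. This gradient takes values in $\ker(S^*+1)=\operatorname{ran}(S+1)^\perp$. So $F$, and hence $\nabla F$, is invariant under translation by $\operatorname{ran}(S+1)$. This is (9), and therefore $A=A^\Theta$.

Let $(\xi,\eta)\in\Theta$. Choose $g_k$ with $G^*g_k\to\eta+M\xi$, and put $u^k=R_A(g_k)$. By (2) and (3),
$$\Gamma_0u^k=(\Theta+M)^{-1}G^*g_k\to\xi,\qquad\Gamma_1u^k\to\eta.$$
Adding suitable elements of $\operatorname{dom}S$ to $u^k$, we may also arrange that $Ju^k\to0$.

For $u_1,\dots,u_n\in\operatorname{dom}A$ and $u_{n+1}=u_1$, cyclic monotonicity and (1) give
$$0\le\sum_i\langle Ju_i,Ju_i-Ju_{i+1}\rangle+\sum_i[\Gamma_1u_i,\Gamma_0u_i-\Gamma_0u_{i+1}].$$
Approximating each point of a cycle $(\xi_i,\eta_i)\in\Theta$ as above yields $\sum_i[\eta_i,\xi_i-\xi_{i+1}]\ge0$. So $\Theta$ is cyclically monotone, and $\Theta=\partial\varphi$.

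Conversely, let $A=A^{\partial\varphi}$. The function $\Phi$ is proper and convex. Suppose $u_n\to u$ in $H$ and $\Phi(u_n)\le t<\infty$. Since $\varphi$ has a continuous affine minorant,
$$\tfrac12\|Ju_n\|^2\le t+c\,(1+\|u_n\|+\|Ju_n\|).$$
So $(u_n)$ is bounded in $W$. Hence $u\in W$ and $u_n\to u$ weakly in $W$, which gives $\Phi(u)\le t$. Thus $\Phi$ is lower semicontinuous on $H$.

For $u\in\operatorname{dom}A$ and $v\in W$, formula (1) gives
$$\Phi(v)-\Phi(u)\ge\langle Ju,J(v-u)\rangle+[\Gamma_1u,\Gamma_0(v-u)]=\langle S^*u,v-u\rangle.$$
So $A\subset\partial\Phi$, and equality holds by maximality.

(c) If $S_F=S_K$, then $\mathfrak h=0$ and there is only one $K$. Hence $\mathcal M=\{S_F\}$.

Otherwise $\mathfrak h\ne0$. Also $E\ne0$, since $E=0$ would force $S=0$ and $V=H$. For a unit vector $y_0\in\mathfrak h$, the map
$$K'(e,p)=\min\{\|e\|,\|p\|\}\,y_0$$
is nonexpansive, vanishes at $p=0$, and depends on $e$. So $A'=A_{K'}$ belongs to $\mathcal M$ and violates (9).

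Condition (9) is closed under pointwise convergence. Let $A\in\mathcal M$ satisfy it, and put $P_t=(1-t)R_A+tR_{A'}$ for $0<t\le1$. Then $2P_t-1$ is nonexpansive, $(S^*+1)P_t(g)=g$, and $P_t((S+1)w)=w$. Hence $P_t$ is the resolvent of an element of $\mathcal M$. It violates (9), and it tends pointwise to $R_A$ as $t\to0$. So the closed set defined by (9) has empty interior. ∎

## 5. Arbitrary linear constraints

We now drop symmetry. Let $T\subset H\times H$ be a closed linear subspace that contains at least one maximal monotone relation. Let $S\subset T$ be any monotone linear subspace.

Let $E$ be the Hausdorff completion of $(S,Q)$, with canonical map $j$. For an operator $S$ we write $jw=j(w,Sw)$, in agreement with Section 2. Let $\mathcal L$ be the space of $z\in T$ for which there is $az\in E$ such that
$$Q(z,s)=\langle az,js\rangle\qquad(s\in S).$$
The operator $a$ is closed as an operator from $H\times H$ to $E$, and it extends $j$. On $\mathcal L$ put
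$$Q_0(z,z')=Q(z,z')-\langle az,az'\rangle,\qquad Q_0(z)=Q_0(z,z).$$
Then $Q_0(z,s)=0$ for all $s\in S$.

Let $Y=\mathcal L\cap\ker\sigma$. For $y=(d,-d)\in Y$ set
$$\|y\|_Y^2=-Q_0(y)=\|d\|^2+\|ay\|^2.$$
This makes $Y$ a Hilbert space, because $a$ is closed. For $z\in\mathcal L$, the functional $Q_0(z,\cdot)$ is bounded on $Y$. So there is a unique $\beta z\in Y$ with
$$Q_0(z-\beta z,y)=0\qquad(y\in Y).$$
The linear map $\beta$ is the identity on $Y$ and vanishes on $S$. Finally, put $Q_+(z)=Q_0(z-\beta z)$.

**Theorem 4.** The form $Q_+$ is nonnegative. Let $Z$ be the Hausdorff completion of $(\mathcal L,Q_+)$, with canonical map $\pi$. For nonexpansive $K:E\oplus Z\to Y$ put
$$A_K=\{z\in\mathcal L:\ \beta z=K(az,\pi z)\}.$$

(a) The map $K\mapsto A_K$ is a bijection from the nonexpansive maps with $K(\cdot,0)=0$ onto the maximal monotone relations $A$ with $S\subset A\subset T$.

(b) For $S=\{0\}$, it is a bijection from all nonexpansive maps $Z\to Y$ onto all maximal monotone relations $A\subset T$.

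(c) Every monotone subset of $T$ is contained in a maximal monotone relation $A\subset T$.

*Proof.* **Step 1.** Assume for now that there is a maximal monotone $A_0$ with $S\subset A_0\subset T$.

Let $z$ belong to any monotone relation between $S$ and $T$. Then $Q(z-ts)\ge0$ for all $s\in S$ and $t\in\mathbb R$. So $Q(z,s)^2\le Q(z)\|js\|^2$, and $z\in\mathcal L$. Moreover,
$$0\le Q(z-s)=Q_0(z)+\|az-js\|^2\qquad(s\in S).$$
Since $jS$ is dense in $E$, we get $Q_0(z)\ge0$.

By the definition of $\beta$,
$$Q_+(z)=Q_0(z)+\|\beta z\|_Y^2\qquad(z\in\mathcal L),\tag{10}$$
and $Q_+$ is invariant under translation by $Y$. Given $z\in\mathcal L$, Minty's theorem provides $z_0\in A_0\subset\mathcal L$ with $\sigma z_0=\sigma z$. Then $z-z_0\in Y$, and
$$Q_+(z)=Q_+(z_0)\ge Q_0(z_0)\ge0.$$
So $Z$ and $\pi$ are defined. The map $\pi$ vanishes on $S$ and on $Y$.

Put $X=E\oplus Z$ and $\alpha=(a,\pi)$. We check the hypotheses of Lemma 3.

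* Identity (10) is (H1).
* (H2) holds because $\sigma\mathcal L=H$, $\sigma Y=0$, and $\beta$ is the identity on $Y$.
* The space $\alpha S=jS\oplus0$ is dense in $E\oplus0$. For each $z\in\mathcal L$, we have $z-\beta z\in\ker\beta$ and $\pi(z-\beta z)=\pi z$. This gives (H3) and the hypothesis of Lemma 3(iv).

Here $Dy=(ay,0)$. So $K(\cdot,0)=0$ implies $K(Dy)=0$, and such a $K$ is admissible. Every monotone relation between $S$ and $T$ lies in $\mathcal L$, so Lemma 3 gives (a).

**Step 2.** For $S=\{0\}$ the assumption of Step 1 holds: translate a maximal monotone relation in $T$ by the negative of one of its points. In this case $E=0$, $\mathcal L=T$ and $D=0$. Thus every nonexpansive $K$ is admissible, and Lemma 3(i)–(iii) give (b) and (c).

Finally, (c) applied to a general $S$ shows that the assumption of Step 1 always holds. ∎

In the two principal cases the parameters are explicit.

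**Corollary 5.** Let $S$ be a closed linear monotone operator in $H$, and let $N=\operatorname{ran}(S+1)^\perp$.

(a) Let $Y$ be the space of $d\in H$ for which there is $Bd\in E$ with
$$2\langle Bd,jw\rangle=\langle d,Sw-w\rangle\qquad(w\in\operatorname{dom}S),$$
normed by $\|d\|_Y^2=\|d\|^2+\|Bd\|^2$. The maximal monotone relations containing $S$ are exactly
$$\big\{(w+n+d,\ Sw+n-d):\ w\in\operatorname{dom}S,\ n\in N,\ d\in Y,\ d=K(jw+Bd,n)\big\},$$
where $K:E\oplus N\to Y$ is nonexpansive and $K(\cdot,0)=0$. The relation determines $K$.

(b) Suppose also that $S$ is densely defined. Let $R$ be the bounded operator defined by $R^*((S+1)w+2n)=w+n$ for $w\in\operatorname{dom}S$ and $n\in N$. Put
$$\Delta=\big(\tfrac12(R+R^*)-R^*R\big)^{1/2}.$$
Then
$$(A+1)^{-1}=R+K\circ\Delta$$
is a bijection between the maximal monotone $A\subset S^*$ and the nonexpansive maps $K:\overline{\operatorname{ran}}\,\Delta\to N$.

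*Proof.* (a) Take $T=H\times H$. Since $\operatorname{ran}(S+1)$ is closed, each $z\in T$ has a unique decomposition
$$z=(w,Sw)+(n,n)+(d,-d),\qquad w\in\operatorname{dom}S,\ n\in N,\ d\in H,$$
determined by $\sigma z=(S+1)w+2n$. The pair $(n,n)$ is $Q$-orthogonal to $S$ and to $\ker\sigma$. Hence $z\in\mathcal L$ iff $d\in Y$, and then
$$az=jw+Bd,\qquad\beta z=(d,-d),\qquad Q_+(z)=\|n\|^2.$$
Now apply Theorem 4(a).

(b) The operator $R^*$ is the resolvent of the extension in (a) with $K=0$. So $\|2R-1\|=\|2R^*-1\|\le1$. It follows that $\Delta$ is well defined and that $\{(Rg,g-Rg):g\in H\}$ is maximal monotone. This relation lies in $T=S^*$, because $\langle Rg,(S+1)w\rangle=\langle g,w\rangle$.

Each $z\in S^*$ is uniquely of the form $(Rg,g-Rg)+(n,-n)$, with $g\in H$ and $n\in N=\ker(S^*+1)$. The two terms are $Q$-orthogonal, since $R^*n=n/2$. So the construction of Theorem 4 for the pair $\{0\}\subset S^*$ gives
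$$\beta z=(n,-n),\qquad Q_+(z)=\langle Rg,g-Rg\rangle=\|\Delta g\|^2.$$
Now apply Theorem 4(b). ∎

For skew-symmetric $S$, part (b) is a resolvent form of the classification in [PT].

## 6. Semigroups

**Corollary 6.** Let $S$ be a closed, densely defined, linear monotone operator. Every maximal monotone $A\subset S^*$ is densely defined. The semigroups generated by these operators are exactly the continuous semigroups $(U_t)$ of nonexpansive maps of $H$ that satisfy
$$\langle U_tu-u,w\rangle+\int_0^t\langle U_su,Sw\rangle\,ds=0\qquad(u\in H,\ w\in\operatorname{dom}S,\ t\ge0).\tag{11}$$
Thus Corollary 5(b), or Theorem 1(b) where it applies, parametrizes these semigroups bijectively.

*Proof.* Let $A\subset S^*$ be maximal monotone and let $g\in H$. As $t\downarrow0$, the vector $u_t=(1+tA)^{-1}g$ converges to the projection of $g$ onto $\overline{\operatorname{dom}A}$ [B, Théorème 2.2]. For $w\in\operatorname{dom}S$,
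$$\langle g-u_t,w\rangle=t\langle u_t,Sw\rangle\to0.$$
So the projection equals $g$, and $\operatorname{dom}A$ is dense. Orbits starting in $\operatorname{dom}A$ are Lipschitz and solve $u'+S^*u=0$ almost everywhere. This gives (11) on $\operatorname{dom}A$, and then on $H$ by density.

Conversely, let $(U_t)$ satisfy (11). By [B, Théorème 4.1], it is generated by a unique maximal monotone $A$ with dense domain. For $u\in\operatorname{dom}A$, the right derivative of $U_tu$ at $0$ is $-A^0u$, where $A^0$ is the minimal section. Differentiating (11) gives $A^0\subset S^*$.

By Corollary 5(b), $S^*$ contains a maximal monotone relation. Theorem 4(c) therefore gives a maximal monotone $A'$ with $A^0\subset A'\subset S^*$. By [B, Proposition 2.7], every point of $\overline{\operatorname{dom}A}\times H$ that is monotonically related to $A^0$ belongs to $A$. Hence $A'\subset A$, and so $A=A'\subset S^*$. ∎

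**Example.** Let $S=-d^2/dx^2$ on $H^2_0(0,\infty)$, in $H=L^2(0,\infty)$. Its lower bound is $0$, so type $0$ is the endpoint excluded from [P, Theorem 3.4].

We may take $E=L^2$ and $jw=w'$. If $u\in W$, then $u'=Ju+c$ for a constant $c$. Thus $u(x)=cx+O(\sqrt x)$ at infinity, which forces $c=0$. Together with integration by parts, this gives
$$W=H^1\supset\operatorname{dom}S^*=H^2,\qquad Ju=u',\qquad\Gamma_0u=u(0),\qquad\Gamma_1u=u'(0).$$

By Theorem 1(b) and Corollary 6, the contraction semigroups on $L^2(0,\infty)$ that solve the heat equation in the sense of (11) correspond bijectively to the 1-Lipschitz functions $K:L^2\oplus\mathbb R\to\mathbb R$. The boundary condition is
$$u(0)-u'(0)=2K\Big(u',\ \frac{u(0)+u'(0)}2\Big).$$
For instance,
$$u(0)-u'(0)=\min\big\{2\|u'\|_{L^2},\ |u(0)+u'(0)|\big\}$$
defines a maximal monotone operator between $S$ and $S^*$. By Theorem 2(a), its domain is not invariant under translation by $H_0^2$, so no relation between $u(0)$ and $u'(0)$ alone describes it.
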